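\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A corrected volume maximization theorem \\ for the group of rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\R^{3}\rtimes SO_{3}$ carry its bi-invariant split metric. A theorem of
Salvai asserts that certain rotationally symmetric space-like submanifolds,
with radial profile $c(r-\sin r)^{1/3}$, are homologically volume maximizing.
We show that this is false: they are not even stationary. We then prove that
the whole statement holds, on the same ball and spherical shells, for the
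profile $c(r-\sin r\cos r)^{1/3}$. Both facts follow by short, elementary
arguments from a chart in which the metric is conformal to a flat one.
\end{abstract}

\noindent \textsl{Keywords:} Split calibration, rigid motions, Cayley
transform, frame vorticity

\medskip

\noindent \textsl{Mathematics Subject Classification 2020:} 49Q20, 53C38,
53C50, 53D12

\section{Introduction}

This article originated in an attempt to simplify the proof of the main
theorem of \cite{Salvai} (Theorem 2 there), which concerns volume maximization
in the group of rigid motions of $\R^{3}$. \textbf{That theorem is false as
stated}, so we cannot offer a proof of it. We disprove it and give a short
proof of a corrected version, in which only the formula for one function is
changed. We know of no earlier correction.

An infinitesimal rigid motion has a linear and an angular velocity. Their inner
product is positive for right-handed screws and negative for left-handed ones,
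and it defines a metric of signature $(3,3)$ on the group. The natural extremal
problem for three-dimensional space-like submanifolds is then to make the
volume as large as possible.

The usual tool for such problems is a calibration. Mealy \cite{Mealy} carried
the theory of Harvey and Lawson \cite{HL} over to indefinite metrics; see also
\cite{HLsplit}. Warren \cite{Warren} treated the split special Lagrangian
calibration in the null coordinates of Hitchin \cite{Hitchin}, and Kim, McCann
and Warren \cite{KMW} extended it to a class of curved metrics that arise in
optimal transport. Godoy and Salvai \cite{GS} applied a calibration of this
type to geodesic foliations.

\bigskip

We keep the setting of \cite{Salvai}. For $\xi \in \R^{3}$, write $C_{\xi }$
for the skew-symmetric operator $z\mapsto \xi \times z$. Let
$G=\R^{3}\rtimes SO_{3}$, with product $(x,A)(x',A')=(x+Ax',AA')$, and give $G$
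the left invariant metric whose square norm at the identity is
\begin{equation}
\Vert (x,C_{\xi })\Vert =\tfrac{1}{2}\langle x,\xi \rangle .  \label{metric}
\end{equation}
Here $\Vert X\Vert $ stands for $\langle X,X\rangle $. Let
$R:G\rightarrow SO_{3}$ be the projection. Its fibers are null, so $R$ is a
local diffeomorphism on every three-dimensional space-like submanifold. We fix
an orientation of $SO_{3}$ and call such a submanifold \emph{positively
oriented} if $R$ preserves orientation on it.

\begin{definition}
\label{hvm}A positively oriented three-dimensional space-like submanifold $M$
of $G$ is \textbf{homologically volume maximizing} if $\vol(V)\leq \vol(U)$
whenever $U$ is a relatively compact open subset of $M$ with smooth boundary
and $V$ is a positively oriented space-like submanifold of $G$, with compact
closure, which is homologous to $U$ and satisfies $\partial V=\partial U$.
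\end{definition}

The condition on the orientation of $V$ is tacit in \cite{Salvai}, and is part
of the theorem of Mealy used there (see \cite[Appendix D]{HLsplit}). Without
it, not even a plane in flat space would be maximizing
\cite[Section 3]{Warren}. It is automatic when $V$ is connected, as one sees by
integrating over $U$ and $V$ the pull-back of a volume form of $SO_{3}$.

For an odd function $f:\R\rightarrow \R$, we consider the screw-radial map
\begin{equation*}
\Phi _{f}:\R^{3}\rightarrow G,\qquad
\Phi _{f}(ru)=\left( f(r)u,\exp C_{ru}\right) \qquad (|u|=1,\ r\in \R).
\end{equation*}
For integers $k\geq 0$ let $J_{k}=(2k\pi ,(2k+1)\pi )$, and put
\begin{equation*}
D_{0}=\{v\in \R^{3}\mid |v|<\pi \},\qquad
D_{k}=\{v\in \R^{3}\mid |v|\in J_{k}\}\quad (k\geq 1).
\end{equation*}

\begin{theorem}
\label{main}Fix $c>0$ and let $f$ be either of the functions
\begin{equation*}
\ell (r)=c\,(r-\sin r)^{1/3},\qquad \lambda (r)=c\,(r-\sin r\cos r)^{1/3}.
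\end{equation*}
Then $f$ is smooth, odd and strictly increasing, and $f'(0)>0$. The map
$\Phi _{f}$ is well defined and smooth, satisfies
$\Phi _{f}(-v)=\Phi _{f}(v)^{-1}$, and embeds each $D_{k}$ as a space-like
submanifold of $G$. Moreover, for every $k\geq 0$:

\smallskip

\emph{a)} $\Phi _{\ell }(D_{k})$ is not homologically volume maximizing. It has
compactly supported variations along which the volume has positive derivative.

\smallskip

\emph{b)} $\Phi _{\lambda }(D_{k})$ is homologically volume maximizing.
\end{theorem}

Part (a) contradicts \cite[Theorem 2]{Salvai}. The assertions about $\lambda $
are those of that theorem, with $\lambda $ in place of $\ell $.

Section \ref{SProof} contains the proof. It uses neither quaternions, nor the
universal covering, nor the bi-invariance of the metric, and it relies on no
result from the papers cited. Two of its ingredients are known. The first is
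the chart, which is classical in kinematics and goes back to Rodrigues and
Cayley (see \cite{Selig} for Cayley maps of $G$). We were led to it by the fact
that the Patterson--Walker metric of a projectively flat connection is
conformally flat \cite{HSSTZ}. The second is the calibration, which in this
chart is that of \cite{KMW} for the bilinear cost; the inequality behind it is
due to Mealy and Warren. The calibration is defined only on part of $G$, and
Lemma \ref{trap} shows that no competitor leaves that part.

In Section \ref{SGeom} we locate the error in \cite{Salvai}, interpret it in
terms of frame vorticity and compare the two families of submanifolds.

\section{A calibration in Cayley coordinates and the proof of the
theorem\label{SProof}}

Let $W\subset SO_{3}$ be the open set of rotations that are not half-turns. The
Cayley transform
\begin{equation*}
y\mapsto A=(I-C_{y})^{-1}(I+C_{y})
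\end{equation*}
is a diffeomorphism from $\R^{3}$ onto $W$, with inverse given by
$C_{y}=(A-I)(A+I)^{-1}$. We orient $SO_{3}$ so that $y$ is a positive chart.
For $|u|=1$ and $t=\tan (r/2)$, the transform sends $tu$ to $\exp C_{ru}$.
Indeed, $C_{u}$ vanishes on $u$ and acts on $u^{\perp }\cong \mathbb{C}$ as
multiplication by $i$, and $(1+it)/(1-it)=e^{ir}$.

On $G'=R^{-1}(W)$ we define
\begin{equation*}
p=(I-C_{y})x=x-y\times x.
\end{equation*}
Since $I-C_{y}$ is invertible, $(y,p):G'\rightarrow \R^{6}$ is a
diffeomorphism.

\begin{lemma}
\label{chart}In the coordinates $(y,p)$, the metric is given by
\begin{equation*}
\Vert (\dot{y},\dot{p})\Vert =\frac{\langle \dot{y},\dot{p}\rangle }{1+|y|^{2}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $(x,A)$ be a curve in $G'$ and define its angular velocity $\omega $ by
$\dot{A}A^{-1}=C_{\omega }$. Left translation to the identity takes
$(\dot{x},\dot{A})$ to $(A^{-1}\dot{x},C_{A^{-1}\omega })$, whose square norm
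is $\frac{1}{2}\langle \dot{x},\omega \rangle $ by (\ref{metric}).

Put $E=I+C_{y}$, so that $E^{T}=I-C_{y}$, $\det E=1+|y|^{2}$ and
$E^{T}A=AE^{T}=E$. Differentiating $E^{T}A=E$ gives
$E^{T}\dot{A}=C_{\dot{y}}(I+A)$. Hence
\begin{equation*}
E^{T}C_{\omega }E=E^{T}\dot{A}E^{T}=C_{\dot{y}}(E^{T}+E)=2C_{\dot{y}}.
\end{equation*}
On the other hand, $E^{T}C_{Ez}E=(\det E)\,C_{z}$ for all $z$, because $E$
multiplies triple products by $\det E$. Taking $z=E^{-1}\omega $, we get
\begin{equation}
\omega =\frac{2E\dot{y}}{\det E}=\frac{2(\dot{y}+y\times \dot{y})}{1+|y|^{2}}.
\label{omega}
\end{equation}
Thus $\frac{1}{2}\langle \dot{x},\omega \rangle
=\langle E^{T}\dot{x},\dot{y}\rangle /(1+|y|^{2})$. Finally,
$E^{T}\dot{x}=\dot{p}+\dot{y}\times x$, and the last term is orthogonal to
$\dot{y}$.
\end{proof}

Write $dy=dy_{1}\wedge dy_{2}\wedge dy_{3}$,
$dp=dp_{1}\wedge dp_{2}\wedge dp_{3}$ and $\rho =(1+|y|^{2})^{-3}$. Let $V$ be
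a positively oriented three-dimensional space-like submanifold of $G'$. Each of
its tangent spaces is a graph $\dot{p}=Q\dot{y}$. By Lemma \ref{chart}, the
symmetric part $S$ of $Q$ is positive definite and the volume form of $V$ is
\begin{equation}
\sqrt{\rho \det S}\;dy.  \label{volform}
\end{equation}

\begin{lemma}
\label{cal}For a constant $\kappa >0$, let
$\psi =\frac{1}{2}\left( \kappa \rho \,dy+\kappa ^{-1}dp\right) $. Then $\psi $
is exact on $G'$, and its restriction to $V$ is at least the volume form of
$V$. Equality holds exactly at the points where
\begin{equation*}
Q=Q^{T}\qquad \text{and}\qquad \det Q=\kappa ^{2}\rho .
\end{equation*}
\end{lemma}

\begin{proof}
As $\rho $ depends only on $y$, the form $\psi $ is closed on
$G'\cong \R^{6}$, hence exact. Write $Q=S+C_{w}$. Expanding the determinant in
a positive orthonormal basis that diagonalizes $S$, we find
$\det Q=\det S+\langle Sw,w\rangle $. Therefore
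\begin{equation*}
\sqrt{\rho \det S}\leq \sqrt{\rho \det Q}
\leq \tfrac{1}{2}\left( \kappa \rho +\kappa ^{-1}\det Q\right) ,
\end{equation*}
and the last expression is the coefficient of $dy$ in $\psi |_{V}$. The first
inequality is an equality if and only if $w=0$, and the second if and only if
$\det Q=\kappa ^{2}\rho $.
\end{proof}

\begin{lemma}
\label{trap}If $U$ and $V$ are as in Definition \ref{hvm}, then
$R(\overline{V})\subset R(\overline{U})$.
\end{lemma}

\begin{proof}
Since $R(\overline{U})$ is compact, it is enough to show that it contains
$R(q)$ for each interior point $q$ of $V$. If it does not, choose a nonnegative
$3$-form $\eta $ on $SO_{3}$ that vanishes on $R(\overline{U})$ and is positive
at $R(q)$. The form $R^{\ast }\eta $ is closed, and $V$ is positively oriented
and homologous to $U$. This gives the contradiction
\begin{equation*}
0<\int_{V}R^{\ast }\eta =\int_{U}R^{\ast }\eta =0.\qedhere
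\end{equation*}
\end{proof}

Next we express the screw-radial maps in our coordinates.

\begin{proposition}
\label{radial}Let $f$ be smooth on $J_{k}$, with $f>0$ and $f'>0$. Then
$\Phi _{f}$ embeds $\{v\mid |v|\in J_{k}\}$ in $G'$ as a space-like graph over
$\{y\neq 0\}$. At the point $\Phi _{f}(ru)$, with $r\in J_{k}$, we have
\begin{equation}
Q=Q^{T}\qquad \text{and}\qquad
\det Q=\frac{8\,(f^{3})'(r)}{3\sin ^{2}r}\,\rho .  \label{detQ}
\end{equation}
For $[a,b]\subset J_{k}$, the image of $\{a<|v|<b\}$ has volume
\begin{equation}
\pi \sqrt{\tfrac{2}{3}}\int_{a}^{b}\sqrt{(f^{3})'(r)}\;\sin r\,dr.
\label{volume}
\end{equation}
\end{proposition}

\begin{proof}
The function $t=\tan (r/2)$ is a diffeomorphism from $J_{k}$ onto
$(0,\infty )$. At $\Phi _{f}(ru)$ the vectors $x$ and $y$ are parallel, and so
\begin{equation*}
y=t(r)u,\qquad p=f(r)u.
\end{equation*}
Hence the image is a graph, and $Q$ is multiplication by $f'/t'$ on $\R u$ and
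by $f/t$ on $u^{\perp }$. In particular, $Q$ is symmetric and positive
definite, with $\det Q=(f^{3})'/(3t^{2}t')$. From $t'=(1+t^{2})/2$ and
$\sin r=2t/(1+t^{2})$ we obtain
\begin{equation*}
\rho \,t^{2}t'=\tfrac{1}{8}\sin ^{2}r,
\end{equation*}
which yields (\ref{detQ}). Integrating (\ref{volform}) in polar coordinates, we
see that the volume is $\int_{a}^{b}\sqrt{\rho \det Q}\;4\pi t^{2}t'\,dr$, and
this equals (\ref{volume}).
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{main}]
Both functions are odd, and
\begin{equation}
(\ell ^{3})'=c^{3}(1-\cos r),\qquad (\lambda ^{3})'=2c^{3}\sin ^{2}r.
\label{cubes}
\end{equation}
So $f$ is strictly increasing, and $f$ and $f'$ are positive on each $J_{k}$.
The power series of $f^{3}$ shows that $f(r)^{3}=r^{3}h(r^{2})$, with $h$
entire and $h(0)>0$. Since $f>0$ on $(0,\infty )$, we have $h>0$ on
$[0,\infty )$. Consequently,
\begin{equation*}
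f(r)=r\,h(r^{2})^{1/3}\qquad \text{and}\qquad
\Phi _{f}(v)=\left( h(|v|^{2})^{1/3}v,\exp C_{v}\right)
\end{equation*}
are well defined and smooth, and $f'(0)>0$. The identity
$\Phi _{f}(-v)=\Phi _{f}(v)^{-1}$ holds because $\exp C_{v}$ fixes $v$. By
Proposition \ref{radial}, $\Phi _{f}$ embeds $D_{k}\setminus \{0\}$ in $G'$ as
a space-like graph. For $k=0$ this extends across the origin, since
$v\mapsto y$ is a diffeomorphism from $D_{0}$ onto $\R^{3}$ and $Q=2f'(0)I$ at
$y=0$.

\smallskip

a) Take $[a,b]\subset J_{k}$ and a smooth function $\chi \geq 0$, not
identically zero, with support in $(a,b)$. For small $|s|$, Proposition
\ref{radial} applies to $f_{s}=(\ell ^{3}+s\chi )^{1/3}$. The submanifolds
$V_{s}=\Phi _{f_{s}}(\{a<|v|<b\})$ are space-like and positively oriented. They
agree near their boundary and depend smoothly on $s$, so they are homologous to
$V_{0}\subset \Phi _{\ell }(D_{k})$. On $J_{k}$ we have
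$\sin r=\sqrt{1-\cos r}\,\sqrt{1+\cos r}$. Then (\ref{volume}), (\ref{cubes})
and an integration by parts give
\begin{align*}
\left. \frac{d}{ds}\right\vert _{0}\vol(V_{s})
&=\frac{\pi }{\sqrt{6c^{3}}}\int_{a}^{b}\chi '(r)\sqrt{1+\cos r}\,dr \\
&=\frac{\pi }{\sqrt{6c^{3}}}\int_{a}^{b}
\frac{\chi (r)\sin r}{2\sqrt{1+\cos r}}\,dr>0.
\end{align*}
Thus $\vol(V_{s})>\vol(V_{0})$ for small $s>0$.

\smallskip

b) By (\ref{detQ}) and (\ref{cubes}), on $\Phi _{\lambda }(D_{k})$ we have
$Q=Q^{T}$ and $\det Q=\kappa ^{2}\rho $, with $\kappa ^{2}=16c^{3}/3$ (at the
origin, by continuity). Let $U\subset \Phi _{\lambda }(D_{k})$ and $V\subset G$
be as in Definition \ref{hvm}. Since $\overline{U}\subset G'$, Lemma \ref{trap}
shows that $\overline{V}\subset G'$. Now Lemma \ref{cal} and Stokes' theorem
yield
\begin{equation*}
\vol(V)\leq \int_{V}\psi =\int_{U}\psi =\vol(U).\qedhere
\end{equation*}
\end{proof}

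\section{Geometric interpretation: The Lagrangian condition\label{SGeom}}

The argument in \cite{Salvai} uses the left invariant form
$\Omega =\frac{1}{2}(C\,dx+C^{-1}R^{\ast }\varpi )$. Here $C>0$ is a constant,
$dx$ is the Euclidean volume form and $\varpi $ is the volume form that
$SO_{3}$ inherits from the unit three-sphere. Write a space-like tangent
$3$-plane as $\omega /2=B\dot{x}$, and let $B_{s}$ be the symmetric part of
$B$. On this plane the volume form is $\sqrt{\det B_{s}}\,dx$, while
$\Omega =\frac{1}{2}(C+C^{-1}\det B)\,dx$. As in Lemma \ref{cal}, they coincide
if and only if
\begin{equation*}
B=B^{T}\qquad \text{and}\qquad \det B=C^{2}.
\end{equation*}
The first equation says that the plane is Lagrangian. It is missing from the
criterion in \cite[Proposition 5]{Salvai}, and only the second equation is
checked in the proof of \cite[Theorem 8]{Salvai}. (The formula displayed in
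\cite[Proposition 3.1]{Warren} is also just the second equation, but Warren's
proof states both.)

For a screw-radial map, substituting $x=f(r)u$ and $y=\tan (r/2)u$ in
(\ref{omega}) gives
\begin{equation*}
Bu=\frac{u}{2f'(r)},\qquad
Bz=\frac{(\sin r)\,z+(1-\cos r)\,u\times z}{2f(r)}\quad \text{for }z\perp u.
\end{equation*}
Hence
\begin{equation*}
\det B=\frac{3(1-\cos r)}{4(f^{3})'(r)},\qquad
\det B_{s}=\cos ^{2}(r/2)\det B.
\end{equation*}
The choice $f=\ell $ does make $\det B$ constant, but $B$ is not symmetric for
any $r\in J_{k}$. With $4c^{3}C^{2}=3$, as in \cite{Salvai}, the volume form of
$\Phi _{\ell }(D_{k})$ is $|\cos (r/2)|$ times the restriction of $\Omega $.

If the submanifold is regarded as a section $b$ of the frame bundle of
$\R^{3}$, then $2B$ is the tensor $X\mapsto X^{b}$ of \cite{Salvai}, and the
frame vorticity is its quadratic form. The volume depends only on the
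vorticity, whereas $\Omega $ also involves the skew-symmetric part of the
tensor.

\begin{remark}\rm
Formula (\ref{volume}), on which part (a) rests, can be checked against
\cite{Salvai}. By the computations in Lemma 7 and Section 4 of that paper, the
radial line element is $(f'/2)^{1/2}\,dr$ and the spheres orthogonal to it have
area $2\pi f\sin r$. Integrating their product gives (\ref{volume}).
\end{remark}

\begin{remark}\rm
The functions $\ell $ and $\lambda $ agree at all multiples of $\pi $, so
$\Phi _{\ell }(D_{k})$ and $\Phi _{\lambda }(D_{k})$ have the same boundary in
$G$. By (\ref{volume}) and (\ref{cubes}), for every $k$,
\begin{equation*}
\vol\Phi _{\ell }(D_{k})=\frac{8\pi }{3\sqrt{3}}\,c^{3/2},\qquad
\vol\Phi _{\lambda }(D_{k})=\frac{\pi ^{2}}{\sqrt{3}}\,c^{3/2}.
\end{equation*}
The second volume exceeds the first by the factor $3\pi /8\approx 1.18$.
\end{remark}

\begin{remark}\rm
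On the ball, no other profile repairs the statement. For $f$ as in Proposition
\ref{radial}, the variation used in part (a), with $\chi $ of arbitrary sign,
shows that the volume can be stationary only if $(f^{3})'/\sin ^{2}r$ is
constant on $J_{k}$. For $k=0$ and $f(0)=0$, this means that $f=\lambda $ on
$J_{0}$ for some $c>0$.
\end{remark}

\end{document}
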